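\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\si}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\ba}{\mathbb{B}^{n}(r)}
\newcommand{\bQ}{\mathbf{Q}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title[Maximizing metrics and minimal surfaces in spherical caps]{Maximizing metrics and free boundary minimal surfaces of every topological type in spherical caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lima and Menezes defined an eigenvalue functional whose maximizers come from free boundary minimal surfaces in a spherical cap, and asked whether maximizers exist for every topological type. We prove that on every compact surface with boundary, orientable or not, the supremum is attained by the metric of a free boundary branched minimal immersion. We also find the optimal upper bound which is independent of the number of boundary components. In genus zero the maximizers are smooth and embedded in the three-dimensional cap, and on the annulus they are rotational.
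\end{abstract}

\maketitle

\section{Introduction}

For a closed surface $M$, let $\lambda_1^*(M)=\sup_g\lambda_1(g)|M|_g$, where $\lambda_1(g)$ is the first positive Laplace eigenvalue. Hersch \cite{He} proved that $\lambda_1^*(\mathbb S^2)=8\pi$, and $\lambda_1^*(M)$ is always finite by Yang-Yau \cite{YY} and Karpukhin \cite{K}. Petrides \cite{Pe1} reduced the existence of a maximizer, possibly with conical singularities, to strict monotonicity of $\lambda_1^*$ in the topology. Following work of Karpukhin-Kusner-McGrath-Stern \cite{KKMS}, this monotonicity was proved by Petrides \cite{Pe3} and Karpukhin-Petrides-Stern \cite{KPS}.

For a compact surface $\si$ with boundary, Fraser-Schoen \cite{FS} related the Steklov analogue $\sigma_1^*(\si)=\sup_g\sigma_1(g,0)|\pa\si|_g$ to free boundary minimal surfaces in Euclidean balls. Existence again follows from strict inequalities \cite{Pe2}, and it holds for orientable surfaces of genus at most one \cite{KKMS}. As explained in \cite{KPS}, the inequality which those methods leave open concerns a strip joining two different boundary components.

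Lima-Menezes \cite{LM} found the corresponding problem for the spherical cap
$$\ba=\{x=(x_0,x')\in\mathbb S^n\subset\R\times\R^n;\ x_0\geq\cos r\},\qquad 0<r<\tfrac\pi2.$$
Throughout, $\si$ is a compact connected surface with nonempty boundary. Let $\mathcal M(\si)$ be the set of smooth metrics whose first Dirichlet eigenvalue $\lambda_0^D(g)$ exceeds $2$. For $\alpha<\lambda_0^D(g)$, let $\sigma_0(g,\alpha)<\sigma_1(g,\alpha)\leq\dots$ be the eigenvalues of
$$\Delta_gf+\alpha f=0\ \text{ in }\si,\qquad \pa_\nu f=\sigma f\ \text{ on }\pa\si.$$
Set
$$\Theta_r(\si,g)=\big[\sigma_0(g,2)\cos^2r+\sigma_1(g,2)\sin^2r\big]|\pa\si|_g+2|\si|_g,\qquad \Theta_r^*(\si)=\sup_{g\in\mathcal M(\si)}\Theta_r(\si,g).$$
The main results of \cite{LM} are the following.
\begin{itemize}
\item[(LM1)] If $\si$ is orientable, of genus $\gamma$ with $\ell$ boundary components, then $\Theta_r^*(\si)\leq4\pi(1-\cos r)(\gamma+\ell)$. For the disk, equality is attained by $\mathbb B^2(r)$, which has $\sigma_0=-\tan r$ and $\sigma_1=\cot r$.
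\item[(LM2)] A maximizer $g\in\mathcal M(\si)$, if there is one, is induced by a free boundary minimal immersion into some $\ba$ \emph{by first eigenfunctions}, meaning that $\sigma_0(g,2)=-\tan r$ and $\sigma_1(g,2)=\cot r$.
\item[(LM3)] An annulus immersed in this way is one of the rotational annuli in $\mathbb B^3(r)$ of do Carmo-Dajczer \cite{dCD}.
\end{itemize}
They asked whether maximizers exist for every topological type. Since then, Medvedev \cite{Me2} extended (LM2) to extremal metrics and higher eigenvalues, and proved $\Theta_r^*(\si)\leq C\sin^2r$ with $C$ depending on the topology. Spezia \cite{Sp} studied M\"obius bands immersed by first eigenfunctions, and Naff-Zhu \cite{NZ} and Parise-Zhu \cite{PZ} obtained rigidity results for embedded surfaces of low topology. To our knowledge, the disk has remained the only surface on which $\Theta_r^*$ is known to be attained. Our main result treats all surfaces and all radii.

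\begin{thmA}
Let $\si$ be a compact surface with boundary, orientable or not, and let $0<r<\frac\pi2$. Then, for some $n$, there is a free boundary branched minimal immersion $u:\si\to\ba$ by first eigenfunctions whose induced metric $g$ satisfies
$$\Theta_r(\si,g)=2|\si|_g=\Theta_r^*(\si).$$
The branch points of $u$, if any, are finitely many and interior.
\end{thmA}

As in the closed case, $g$ has conical singularities at the branch points, and its eigenvalues are defined by the usual Rayleigh quotients. We exclude branch points in genus zero (Theorem C), but not in general.

By \emph{attaching a strip} to $\si$ we mean gluing two opposite sides of a rectangle to two disjoint arcs of $\pa\si$, with any orientations. The arcs may lie on the same boundary component or on different ones.

\begin{thmB}
Let $0<r<\frac\pi2$.
\begin{itemize}
\item[(i)] If $\si'$ is obtained by attaching a strip to $\si$, then $\Theta_r^*(\si')>\Theta_r^*(\si)$.
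\item[(ii)] If $M_\ell$ is a closed surface $M$ with $\ell\geq1$ disks removed, then
$$\sigma_1^*(M_\ell)\sin^2r\leq\Theta_r^*(M_\ell)<\lambda_1^*(M)\sin^2r,\qquad \lim_{\ell\to\infty}\Theta_r^*(M_\ell)=\lambda_1^*(M)\sin^2r.$$
\end{itemize}
\end{thmB}

In genus zero, for instance, the bound in (LM1) grows linearly with $\ell$, while Theorem B gives $\Theta_r<8\pi\sin^2r$ and shows that this constant is optimal.

\begin{thmC}
Let $\si$ be orientable of genus zero with $\ell\geq2$ boundary components. Then $\Theta_r^*(\si)$ is attained in $\mathcal M(\si)$, and every maximizer in $\mathcal M(\si)$ is induced by a free boundary minimal embedding into $\mathbb B^3(r)$. The areas of these surfaces increase strictly with $\ell$ and converge to $4\pi\sin^2r$. If $\ell=2$, the surface is a rotational annulus.
\end{thmC}

Thus every cap $\mathbb B^3(r)$ contains embedded free boundary minimal surfaces of genus zero with any number of boundary components. Moreover, the sharp upper bound for $\Theta_r$ on the annulus is twice the area of a rotational example, which in \cite{LM} was conditional on existence.

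Let us describe the proof and its sources. The scheme of combining compactness with strict inequalities comes from \cite{FS,Pe1,Pe2}. We learned from \cite{KKMS,Pe3} that a strip attached at $p$ and $q$ should increase the supremum unless \emph{some} extremal map identifies $p$ and $q$. The difficulty is that this map may depend on $p$ and $q$. Our main observation is that, for a Robin problem on a surface, the pairwise products of a basis of an eigenspace are linearly independent (Theorem \ref{thm:products}). This is a form of Arnold's transversality hypothesis, studied by Colin de Verdi\`ere \cite{CdV}. Unlike the Steklov functional, $\Theta_r$ depends on the conformal factor in the interior, and so any first-order splitting of an eigenvalue can be cancelled by an interior perturbation. A direct construction then gives the strict inequality for every strip.

For compactness we use signed potentials with an index constraint, as in \cite{GNS,KNPP}. A penalization leads to equations of Ginzburg-Landau type, whose relation to eigenvalue optimization is due to Karpukhin-Stern \cite{KS}. The passage from local stability to local energy minimality also appears in the work of Vinokurov \cite{Vi}.

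Section \ref{sec:relax} introduces the relaxed problem, and Section \ref{sec:products} contains the facts about eigenfunctions. Strips are attached in Section \ref{sec:strip}. In Section \ref{sec:penal} we construct maximizing sequences and bound them. Theorems A and B are proved in Section \ref{sec:exist}, and Theorem C in Section \ref{sec:zero}.

\section{A relaxed eigenvalue problem}\label{sec:relax}

Let $h$ be a smooth metric on $\si$. We omit its area and length elements from integrals. We write $\|f\|$ for the $H^1$ norm and $\|R\|=\sup_{\|f\|\leq1}|R(f)|$ for a quadratic form $R$. Test functions are not required to vanish on $\pa\si$.

For $V\in L^2(\si)$ and $\beta\in L^2(\pa\si)$, consider
\begin{equation}\label{eq:form}
Q(f)=\int_\si\big(|\nabla f|^2-Vf^2\big)-\int_{\pa\si}\beta f^2,\qquad f\in H^1(\si).
\end{equation}
The space $H^1(\si)$ maps compactly to $L^q(\si)$ and $L^q(\pa\si)$ for every $q<\infty$. Hence $Q$ depends continuously in norm on $(V,\beta)$, and has discrete spectrum relative to $L^2(\si)$. Its lowest eigenvalue is simple, with a nonnegative eigenfunction, which is positive up to the boundary if $V$ and $\beta$ are smooth. We denote by $\ind Q$ the largest dimension of a subspace on which $Q$ is negative definite.

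\begin{lemma}\label{lem:pert}
Let $Q$ be as in \eqref{eq:form}, and put $I(f)=\int_\si f^2$.
\begin{itemize}
\item[(i)] Let $R_t$ be quadratic forms such that, as $t\to0^+$, $\|R_t\|=o(\sqrt t)$ and $R_t(f)\geq-o(t)\|f\|^2$ on $\ker Q$. Then, for each $\delta>0$, $\ind(Q+R_t+\delta tI)\leq\ind Q$ for small $t>0$.
\item[(ii)] If $\|R_j\|\to0$, there are $t_j\to0$ with $\ind(Q+R_j+t_jI)\leq\ind Q$ for large $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $H^1=H_-\oplus\ker Q\oplus H_+$ according to the sign of the eigenvalues. There is $a>0$ such that, for $f\in\ker Q$, $w\in H_+$ and small $t$,
$$(Q+R_t+\delta tI)(f+w)\geq at\|f\|^2-o(\sqrt t)\|f\|\|w\|+a\|w\|^2\geq0.$$
Since $\ker Q\oplus H_+$ has codimension $\ind Q$, this proves (i). For (ii), use the same estimate with $t_j=\|R_j\|^{1/2}+1/j$.
\end{proof}

Fix $r\in(0,\frac\pi2)$ and set $\kappa_0=-\tan r$, $\kappa_1=\cot r$. To a triple $(h,V,\rho)$, with $V\in L^2(\si)$ and $\rho\in L^2(\pa\si)$ of arbitrary sign, we associate the forms
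$$Q_i(f)=\int_\si\big(|\nabla f|^2-Vf^2\big)-\kappa_i\int_{\pa\si}\rho f^2,\qquad i=0,1.$$
We call the triple \emph{admissible} if $\ind Q_i\leq i$ for $i=0,1$, and we call $\int_\si V$ its \emph{mass}. Define
$$\Lambda(\si)=\sup\Big\{\int_\si V;\ (h,V,\rho)\text{ is admissible}\Big\}.$$
The forms and the mass depend only on the conformal class of $h$ and on the measures $V\,dA$ and $\rho\,dL$. So we may change $h$ conformally, adjusting $V$ and $\rho$.

A boundary potential $\beta\in L^\infty(\pa\si)$ can be moved into the interior. In a collar $\pa\si\times\{0\leq y\leq1/j\}$ define $\beta_j$ by $\beta_j\,dA=j\beta\,dL\,dy$, and extend it by zero. Then $\int_\si\beta_j=\int_{\pa\si}\beta$, and H\"older's inequality with $H^1\subset L^4$ gives
\begin{equation}\label{eq:collar}
\Big|\int_\si\beta_jf^2-\int_{\pa\si}\beta f^2\Big|\leq C\int_{\{y\leq1/j\}}|f||\nabla f|\leq Cj^{-1/4}\|f\|^2.
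\end{equation}

\begin{proposition}\label{prop:relax}
We have $\Theta_r^*(\si)\leq\Lambda(\si)$ and $\sigma_1^*(\si)\sin^2r\leq\Lambda(\si)$.
\end{proposition}

\begin{proof}
Let $\alpha<\lambda_0^D(g)$ and $\sigma_i=\sigma_i(g,\alpha)$. By the variational characterization of $\sigma_i$, the form \eqref{eq:form} with $V=\alpha$ and $\beta=\sigma_i$ has index at most $i$. We have $\sigma_i=b+\kappa_i\rho$, where
$$b=\sigma_0\cos^2r+\sigma_1\sin^2r,\qquad\rho=(\sigma_1-\sigma_0)\sin r\cos r.$$
By \eqref{eq:collar} and Lemma \ref{lem:pert}(ii), the triples $(g,\alpha+b_j-t_j,\rho)$ are admissible for large $j$ and some $t_j\to0$. Hence $\Lambda(\si)\geq\alpha|\si|_g+b|\pa\si|_g$. Now take $\alpha=2$ and $\alpha=0$.
\end{proof}

For $v=(v_0,v'):\si\to\R^{n+1}$, put
$$\bQ(v)=Q_0(v_0)+\sum_{j=1}^nQ_1(v_j).$$
Let $\eta$ be a smooth function. If, on the support of $\eta$, we have $|v|=1$ in $\si$ and $v_0=\cos r$ on $\pa\si$, then the boundary terms of $\bQ(\eta v)$ cancel and
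\begin{equation}\label{eq:basic}
\bQ(\eta v)=\int_\si\Big(|\nabla\eta|^2+\eta^2|\nabla v|^2-\eta^2V\Big).
\end{equation}
This gives a localized version of the bound for the disk in (LM1).

\begin{lemma}\label{lem:hersch}
Let $(h,V,\rho)$ be admissible. Suppose that a relatively open set $\Omega\subset\si$ has a conformal embedding $w:\Omega\to\mathbb B^2(r)$ with $w(\Omega\cap\pa\si)\subset\pa\mathbb B^2(r)$. If $\eta\in C_c^\infty(\Omega)$ and $0\leq\eta\leq1$, then
$$\int_\si\eta^2V\leq4\pi(1-\cos r)+\int_\si|\nabla\eta|^2.$$
\end{lemma}

\begin{proof}
Let $\phi\geq0$ be the lowest eigenfunction of $Q_1$, so that $Q_1\geq0$ on its $L^2(\si)$-orthogonal complement. The measure $w_*(\eta\phi\,dA)$ is absolutely continuous. By Hersch's balancing argument \cite{He}, after composing $w$ with a conformal automorphism of $\mathbb B^2(r)$ we have $\int_\si\eta w_j\phi=0$ for $j=1,2$. Then $\bQ(\eta w)\geq0$. We conclude by \eqref{eq:basic}, since $\int_\Omega|\nabla w|^2\leq2|\mathbb B^2(r)|=4\pi(1-\cos r)$.
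\end{proof}

\section{Nodal sets and products of eigenfunctions}\label{sec:products}

Let $M$ be the closed surface obtained by capping the boundary circles of $\si$ with disks. We first recall Cheng's argument \cite{Ch}, in a form which does not require orientability.

\begin{lemma}\label{lem:nodal}
Let $(h,V,\rho)$ be smooth and admissible, and let $0\neq f\in\ker Q_1$. Then the sets $\{f>0\}$ and $\{f<0\}$ are connected, and $f$ vanishes to order at most $3-\chi(M)$ at interior points. Moreover, $\dim\ker Q_1\leq7-2\chi(M)$.
\end{lemma}

\begin{proof}
The first assertion is Courant's theorem, since $\ind Q_1\leq1$. At an interior zero $x$, the function $f$ has a finite order $m$, and its leading term is a harmonic polynomial. So there are short rays $p_1,n_1,\dots,p_m,n_m$ from $x$, in cyclic order, with $f>0$ on $p_i$ and $f<0$ on $n_i$. For $1\leq i\leq m-1$, close up $p_i\cup p_{i+1}$ through $\{f>0\}$ to a loop $a_i$, and close up $n_i\cup n_m$ through $\{f<0\}$ to a loop $b_i$. The loops $a_i$ and $b_j$ meet only at $x$, and their intersection number mod $2$ is $\delta_{ij}$. Thus $m-1\leq\dim H_1(M;\mathbb Z_2)=2-\chi(M)$. The dimension bound follows because the homogeneous harmonic polynomials of each positive degree form a space of dimension two.
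\end{proof}

The next result needs no assumption on the index.

\begin{theorem}\label{thm:products}
Let $Q$ be as in \eqref{eq:form}, with $V$ and $\beta$ smooth, and let $f_0,\dots,f_{m-1}$ be a basis of $\ker Q$. Then the $f_j$ are linearly independent on every arc of $\pa\si$, and the products $f_if_j$, $i\leq j$, are linearly independent on $\si$.
\end{theorem}

\begin{proof}
The elements of $\ker Q$ are the smooth solutions of $\Delta f+Vf=0$ with $\pa_\nu f=\beta f$. If such a function vanishes on a boundary arc, then so do its Cauchy data, and $f\equiv0$ by unique continuation. This is the first assertion.

Take isothermal coordinates $z=x+iy$, $y\geq0$, near a boundary point. The Wronskian of the functions $f_j(x,0)$ is not identically zero. Otherwise, on some subinterval they would all solve one linear ODE of order less than $m$, and so be linearly dependent there. Place the origin at a point where the Wronskian is nonzero. The second assertion does not depend on the basis, so we may assume that
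$$f_j(x,0)=x^j+O(|x|^m),\qquad j=0,\dots,m-1.$$
Let $H$ be the first nonzero homogeneous term in the Taylor series of $f_j$ at the origin. The lowest order terms of the equation and of the boundary condition give $H_{xx}+H_{yy}=0$ and $H_y(x,0)=0$. So $H$ is a nonzero multiple of $\mathrm{Re}\,z^d$ for some $d$, and restricting to $y=0$ shows that $H=\mathrm{Re}\,z^j$.

Suppose that $\sum_{i\leq j}b_{ij}f_if_j=0$ is a nontrivial relation, and let $d$ be the least value of $i+j$ with $b_{ij}\neq0$. In polar coordinates, the terms of degree $d$ give
$$0=2\sum_{i\leq j,\ i+j=d}b_{ij}\cos(i\theta)\cos(j\theta)=\sum_{i\leq j,\ i+j=d}b_{ij}\big(\cos(d\theta)+\cos((j-i)\theta)\big)$$
for $0\leq\theta\leq\pi$. The frequencies $j-i=d-2i$ are distinct, and they are smaller than $d$ when $i\geq1$. Hence the coefficients with $i\geq1$ vanish, and then so does the one with $i=0$, if it occurs. This contradicts the choice of $d$.
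\end{proof}

\section{Attaching a strip}\label{sec:strip}

We call a smooth admissible triple $(h,V,\rho)$ \emph{harmonic} if there is a smooth nonconstant map $u:\si\to\ba$ with
$$u(\pa\si)\subset\pa\ba,\qquad u_0\in\ker Q_0,\qquad u_1,\dots,u_n\in\ker Q_1.$$
In this case
$$\Delta u+Vu=0,\qquad V=|\nabla u|^2,\qquad \pa_\nu u=\rho N,$$
where $N=(-\sin r,\,u'\cot r)$ is the outward unit normal of $\pa\ba$. So $u$ is a free boundary harmonic map. The function $u_0$ spans $\ker Q_0$. It is superharmonic and nonconstant, and it attains its minimum at every boundary point, so the Hopf lemma gives
\begin{equation}\label{eq:hopf}
|\pa_\nu u|=\rho>0\ \text{ on }\pa\si,\qquad u_0>\cos r\ \text{ in }\si\setminus\pa\si.
\end{equation}
A free boundary minimal immersion by first eigenfunctions, with induced metric $g$, gives the harmonic triple $(g,2,1)$.

The following lemma says that a perturbation of the forms need only be tested on the single map $u$.

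\begin{lemma}\label{lem:gain}
Let $(h,V,\rho)$ be harmonic, with map $u$. For $i=0,1$, let $P_i^t$ be quadratic forms such that $\|P_i^t\|=o(\sqrt t)$ and $t^{-1}P_i^t\to P_i$ on $\ker Q_i$ as $t\to0^+$. Suppose that
$$P_0(u_0)+\sum_{j=1}^nP_1(u_j)>0.$$
Then there are $W\in C^\infty(\si)$ and $\tau\in C^\infty(\pa\si)$, with $\int_\si W>0$, such that the forms $Q_i^t$ of $(h,V+tW,\rho+t\tau)$ satisfy $\ind(Q_i^t+P_i^t)\leq i$ for small $t>0$.
\end{lemma}

\begin{proof}
To a smooth pair $(W,\tau)$ associate the quadratic forms
$$B_i(f)=\int_\si Wf^2+\kappa_i\int_{\pa\si}\tau f^2,\qquad f\in\ker Q_i.$$
We claim that every pair of quadratic forms on $\ker Q_0$ and $\ker Q_1$ arises in this way. Otherwise, given a basis $\{f_j\}$ of $\ker Q_1$, there would be numbers $a$ and $b_{ij}$, not all zero, such that $F=\sum_{i\leq j}b_{ij}f_if_j$ satisfies
$$au_0^2+F=0\ \text{ in }\si,\qquad\kappa_0au_0^2+\kappa_1F=0\ \text{ on }\pa\si.$$
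Since $\kappa_0\neq\kappa_1$, comparing these equations on $\pa\si$ gives $a=0$. Then $F=0$, and all the $b_{ij}$ vanish by Theorem \ref{thm:products}. This proves the claim.

Choose $(W,\tau)$ with $B_i=P_i$. Since $|u|=1$, and $\kappa_0u_0^2+\kappa_1|u'|^2=0$ on $\pa\si$,
$$\int_\si W=B_0(u_0)+\sum_{j=1}^nB_1(u_j)>0.$$
The form $Q_i^t+P_i^t-Q_i$ has norm $o(\sqrt t)$ and is $o(t)$ on $\ker Q_i$. By Lemma \ref{lem:pert}(i), the pair $(W-\delta,\tau)$ has the required properties if $\delta>0$ is small.
\end{proof}

\begin{proposition}\label{prop:conformal}
If a harmonic triple has mass $\Lambda(\si)$, then its map $u$ is weakly conformal.
\end{proposition}

\begin{proof}
Suppose that $T=\frac12|\nabla u|^2h-\sum_jdu_j\otimes du_j$ is not identically zero. Let $h_t=h+tT$, and let $P_0^t=P_1^t$ be the Dirichlet integral of $h_t$ minus that of $h$. These forms have norm $O(t)$, and
$$P_0(u_0)+\sum_{j=1}^nP_1(u_j)=\int_\si|T|^2>0.$$
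By Lemma \ref{lem:gain}, the metric $h_t$ and the measures $(V+tW)\,dA_h$ and $(\rho+t\tau)\,dL_h$ define an admissible triple of mass greater than $\Lambda(\si)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:strip}
Let $\si'$ be obtained by attaching a strip to $\si$. Then $\Lambda(\si')\geq\Lambda(\si)$. Moreover, if $(h,V,\rho)$ is a harmonic triple on $\si$ whose map $u$ is weakly conformal, then $\Lambda(\si')>\int_\si V$.
\end{proposition}

\begin{proof}
Let $(h,V,\rho)$ be admissible. Choose distinct points $p,q$ on the boundary components to which the strip is attached. After a conformal change, $h$ is Euclidean with straight boundary near $p$ and $q$. Let $A_p$ and $A_q$ be the boundary arcs of length $t^2$ centered at these points, and put $A=A_p\cup A_q$. Glue to them the short sides of the flat rectangle $[0,t^2]\times[0,t]$, with the prescribed orientations.

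We straighten the four corners using the coordinate $z^{2/3}$. This gives a smooth conformal structure on $\si'$, in which the glued metric is a bounded multiple of a smooth metric. Any pair $(\widetilde V,\widetilde\rho)$ of $L^2$ potentials on $\si$ therefore defines a triple on $\si'$ of mass $\int_\si\widetilde V$: we discard $\widetilde\rho$ on $A$ and extend both measures by zero.

Let $Q_i'$ be the forms of this triple, and $\widetilde Q_i$ those of $(h,\widetilde V,\widetilde\rho)$. Write $f_p$ and $f_q$ for the averages of $f$ on $A_p$ and $A_q$. By the Cauchy-Schwarz inequality, the Dirichlet integral of $f$ on the rectangle is at least $t(f_p-f_q)^2$. Hence, for $f\in H^1(\si')$,
\begin{equation}\label{eq:strip}
Q_i'(f)\geq\widetilde Q_i(f|_\si)+t(f_p-f_q)^2-|\kappa_i|\int_A|\widetilde\rho|f^2.
\end{equation}
The right-hand side depends only on $f|_\si$. So $\ind Q_i'$ is at most its index as a form on $H^1(\si)$.

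The form $\int_A|\rho|f^2$ has norm at most $C\|\rho\|_{L^2(A)}$, which tends to zero with $t$. By Lemma \ref{lem:pert}(ii) and \eqref{eq:strip}, we obtain admissible triples on $\si'$ by taking $\widetilde\rho=\rho$ and subtracting from $V$ constants which tend to zero. This proves the first assertion.

Now suppose that the triple is harmonic and $u$ is weakly conformal. By \eqref{eq:hopf}, $u$ immerses each boundary circle, so we can choose $p$ and $q$ with $u(p)\neq u(q)$. Let $K=(\tan r+\cot r)(1+\max\rho)$ and
$$P_0^t(f)=P_1^t(f)=t(f_p-f_q)^2-K\int_Af^2.$$
The trace inequality $\|f\|_{L^{16}(\pa\si)}\leq C\|f\|$ and H\"older's inequality give
$$\int_Af^2\leq Ct^{7/4}\|f\|^2,\qquad f_p^2+f_q^2\leq Ct^{-1/4}\|f\|^2.$$
Thus $\|P_i^t\|=O(t^{3/4})$, and $t^{-1}P_i^t(f)\to(f(p)-f(q))^2$ for smooth $f$. Since $|u(p)-u(q)|^2>0$, Lemma \ref{lem:gain} applies. Take $\widetilde V=V+tW$ and $\widetilde\rho=\rho+t\tau$. For small $t$, the right-hand side of \eqref{eq:strip} is at least $Q_i^t+P_i^t$. So the triple on $\si'$ is admissible, and its mass is $\int_\si V+t\int_\si W>\int_\si V$.
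\end{proof}

\section{A penalized maximization problem}\label{sec:penal}

In this section we replace any admissible triple by a smooth nonnegative one which carries an approximate harmonic map. Set $n=7-2\chi(M)$.

\begin{proposition}\label{prop:penal}
Suppose that some admissible triple with metric $h$ has mass greater than $a>0$. Then, for every small $\varepsilon>0$, there are a smooth admissible triple $(h,V,\rho)$ of mass greater than $a$ and functions $u_0\in\ker Q_0$, $u_1,\dots,u_n\in\ker Q_1$ such that
\begin{equation}\label{eq:EL}
\varepsilon V=1-|u|^2\ \text{ in }\si,\qquad\varepsilon\rho=u_0^2\tan r-|u'|^2\cot r\ \text{ on }\pa\si.
\end{equation}
Moreover, $V\geq0$, $\rho\geq0$, and $|u'|\leq u_0\tan r$ in $\si$.
\end{proposition}

\begin{proof}
With $h$ fixed, consider
$$J(V,\rho)=\int_\si V-\frac\varepsilon2\int_\si V^2-\frac\varepsilon2\int_{\pa\si}\rho^2$$
on the admissible pairs in $\mathcal L=L^2(\si)\times L^2(\pa\si)$. These form a weakly closed set, because negativity of $Q_i$ on a fixed finite-dimensional subspace is a weakly open condition. Also, $J$ is weakly upper semicontinuous and tends to $-\infty$ at infinity. So there is a maximizer $(V,\rho)$, and $\int_\si V\geq J(V,\rho)>a$ if $\varepsilon$ is small.

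Let $\mathcal C\subset\mathcal L$ be the convex cone generated by the pairs $(f^2,\kappa_if^2|_{\pa\si})$, where $f\in\ker Q_i$ and $i=0,1$. It is finite-dimensional, and it is closed because the normalization $\int_\si f^2=1$ gives it a compact base, unless it is $\{0\}$. Suppose that $\nabla J=(1-\varepsilon V,-\varepsilon\rho)$ is not in $\mathcal C$. Then some $(W,\tau)\in\mathcal L$ has positive inner product with $\nabla J$ and nonpositive inner product with every element of $\mathcal C$. By Lemma \ref{lem:pert}(i), for each $\delta>0$ the pair $(V+t(W-\delta),\rho+t\tau)$ is admissible for small $t>0$. If $\delta$ is small, this increases $J$, a contradiction.

Therefore \eqref{eq:EL} holds for some $u_0\in\ker Q_0$ and some finite family $u'$ in $\ker Q_1$. In particular, $V$ and $\rho$ belong to every $L^q$, $q<\infty$. Elliptic regularity, applied repeatedly to
$$\Delta u+Vu=0,\qquad\pa_\nu u_0=\kappa_0\rho u_0,\qquad\pa_\nu u'=\kappa_1\rho u',$$
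shows that $u$, $V$ and $\rho$ are smooth. By Lemma \ref{lem:nodal} and diagonalization, we may take $u'$ to have $n$ components.

The function $w=|u|^2-1$ satisfies
$$\tfrac12\Delta w=|\nabla u|^2+\varepsilon^{-1}|u|^2w,\qquad\tfrac12\pa_\nu w=-\varepsilon\rho^2\leq0.$$
Multiplying by $w_+=\max(w,0)$ and integrating by parts gives $\int_\si|u|^2w_+^2\leq0$. So $|u|\leq1$ and $V\geq0$.

If $u_0\equiv0$, then $\rho\leq0$ and $Q_0(1)<0$, which is impossible. Thus we may assume that $u_0>0$ on $\si$. The map $y=u'/u_0$ satisfies $\mathrm{div}(u_0^2\nabla y)=0$, so $|y|^2$ attains its maximum at a boundary point. On $\pa\si$,
$$\tfrac12\pa_\nu|y|^2=(\cot r+\tan r)\rho|y|^2,\qquad\varepsilon\rho=u_0^2\big(\tan^2r-|y|^2\big)\cot r.$$
If the maximum exceeded $\tan^2r$, the outward derivative at that point would be negative, which is impossible. Hence $|y|\leq\tan r$ and $\rho\geq0$.
\end{proof}

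\begin{proposition}\label{prop:upper}
If $(h,V,\rho)$ is smooth and admissible with $V,\rho\geq0$, then the measure $\mu=V\,dA+(\cot r)\rho\,dL$ satisfies
$$\frac1{\sin^2r}\int_\si V\leq\mu(\si)\leq\lambda_1^*(M).$$
Consequently, $\Lambda(\si)\leq\lambda_1^*(M)\sin^2r$.
\end{proposition}

\begin{proof}
The inequality $Q_0(1)\geq0$ reads $\int_{\pa\si}\rho\geq\cot r\int_\si V$, and this gives the lower bound.

For the upper bound, assume $\mu\neq0$ and extend $h$ smoothly to $M$. Write $D(f)=\int_M|\nabla f|^2$. The form $D(f)-\int f^2d\mu$ dominates $Q_1(f|_\si)$, so it has index at most one. Also, $D(f)+\int f^2d\mu$ is equivalent to the squared norm of $H^1(M)$. By \eqref{eq:collar} and smoothing in $L^2$, there are smooth positive functions $\omega_j$ on $M$ and numbers $\theta_j\to0$ such that
$$\Big|\int_M\omega_jf^2-\int f^2d\mu\Big|\leq\theta_j\Big(D(f)+\int f^2d\mu\Big).$$
The span of the constants and a first eigenfunction of $\omega_jh$ contains some $f\neq0$ with $\int f^2d\mu\leq D(f)$. For this function,
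$$0<D(f)\leq\lambda_1(\omega_jh)\int_M\omega_jf^2\leq\lambda_1(\omega_jh)(1+2\theta_j)D(f).$$
Hence $\lambda_1^*(M)\geq(1+2\theta_j)^{-1}\int_M\omega_j$, and the right-hand side tends to $\mu(\si)$. The last assertion now follows from Proposition \ref{prop:penal}.
\end{proof}

\section{Existence of maximizers}\label{sec:exist}

We need two known results. The first is the regularity of minimizers in dimension two, due to Morrey \cite{Mo} in the interior and to Duzaar-Steffen \cite{DS} and Hardt-Lin \cite{HL} at the free boundary; see also \cite{Sc}. For a compact Riemannian surface $S$, set
$$\mathcal H(S)=\{v\in H^1(S;\mathbb S^n);\ v_0=\cos r\text{ on }\pa S\}.$$

\begin{theorem}[\cite{Mo,DS,HL}]\label{thm:reg}
Let $u\in\mathcal H(S)$. Suppose that each point of $S$ has a neighborhood $U$ such that $u$ minimizes energy among the maps in $\mathcal H(S)$ which agree with $u$ outside a compact subset of $U$. Then $u$ is smooth up to the boundary, $\Delta u+|\nabla u|^2u=0$, and $\pa_\nu u$ is normal to $\pa\ba$.
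\end{theorem}

The second is Deligne-Mumford compactness for bordered surfaces. See \cite{Hu}, and \cite{Pe2,Me1} for the bordered and non-orientable cases.

\begin{theorem}\label{thm:DM}
Let $\mathfrak C_k$ be conformal classes on a surface $\si$ other than the disk. After passing to a subsequence, there are metrics $h_k\in\mathfrak C_k$, a compact, possibly disconnected, Riemannian surface $(X,h)$, a finite set $Z\subset X$, open sets $X_k$ exhausting $X\setminus Z$, and embeddings $\iota_k:X_k\to\si$ with $\iota_k^{-1}(\pa\si)=X_k\cap\pa X$, such that:
\begin{itemize}
\item[(a)] $\iota_k^*h_k\to h$ smoothly on compact subsets of $X\setminus Z$.
\item[(b)] Let $Z'\supset Z$ be finite, and let $K$ be the complement in $X$ of small open disks and half-disks centered at $Z'$. For large $k$, each component of $\si\setminus\iota_k(K)$ which meets $\pa\si$ is a half-disk, a rectangle with two opposite sides on $\pa\si$, or a collar of a boundary circle.
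\item[(c)] If $S$ is a component of $X$ with $\pa S\neq\emptyset$, then $\si$ is diffeomorphic to $S$ with finitely many strips, possibly none, attached.
\end{itemize}
\end{theorem}

Let us explain how this formulation follows from the usual one. If $\chi(\si)<0$, take hyperbolic metrics with geodesic boundary and pass to the double. The geodesics whose lengths tend to zero give disjoint curves in $\si$, each of which is an interior simple closed curve, a boundary circle, or an arc with endpoints on $\pa\si$. The surface $X$ is obtained by cutting along these curves and collapsing each resulting circle or arc to a point of $Z$. This gives (b), and (a) after multiplying the metrics by conformal factors. If $\chi(\si)=0$, the same description holds with flat metrics: when the modulus degenerates, either the core circle or one transverse arc is pinched.

For (c), pinch the curves one at a time, each time keeping the component which leads to $S$. Consider one step, from $\si_0$ to $\si_1$, and note that $\pa\si_1\neq\emptyset$. For a nonseparating arc, $\si_0$ is $\si_1$ with a strip attached. For a separating arc, $\si_0$ is a boundary connected sum of $\si_1$ with another surface. For a closed curve, $\si_0=\si_1\#Y$ for some compact connected surface $Y$, and this is the boundary connected sum of $\si_1$ with $Y$ minus a disk. Since every compact connected surface with boundary is a disk with strips attached, (c) follows.

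\begin{proposition}\label{prop:compact}
Suppose that $\Lambda(\si)>4\pi(1-\cos r)$. Then there is a harmonic triple of mass $\Lambda(\si)$ on a surface $S$ from which $\si$ is obtained by attaching finitely many strips, possibly none.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:hersch}, $\si$ is not a disk. Take admissible triples whose masses tend to $\Lambda(\si)$, and apply Theorem \ref{thm:DM} to their conformal classes. Proposition \ref{prop:penal} then gives triples $(h_k,V_k,\rho_k)$, with forms $Q_i^k$, maps $u^k$ and parameters $\varepsilon_k\to0$, such that $\int_\si V_k\to\Lambda(\si)$. By Proposition \ref{prop:upper}, the measures $\mu_k=V_k\,dA+(\cot r)\rho_k\,dL$ have bounded mass.

We suppress $\iota_k$ from the notation. Along a subsequence,
$$V_k\,dA\rightharpoonup\widehat V,\qquad\rho_k\,dL\rightharpoonup\widehat\rho,\qquad\mu_k\rightharpoonup\widehat\mu$$
as Radon measures on $X\setminus Z$. We will use the following three facts.
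\begin{itemize}
\item[(F1)] $Q_1^k$ cannot be negative on two functions with disjoint supports.
\item[(F2)] On functions which vanish on $\pa\si$, we have $Q_1^k=Q_0^k\geq0$.
\item[(F3)] If $F\subset X$ is finite and $K\subset X\setminus F$ is compact, there are logarithmic cutoffs $\zeta\in C_c^\infty(X\setminus F)$ with $0\leq\zeta\leq1$, $\zeta=1$ near $K$, and $\int|\nabla\zeta|^2$ arbitrarily small.
\end{itemize}

\medskip\noindent
{\bf Claim 1}: Some component $S$ of $X$ contains at least two points of $\supp\widehat\mu$.
\medskip

Otherwise $Z'=Z\cup\supp\widehat\mu$ is finite. Take $K$ as in Theorem \ref{thm:DM}(b), and $\zeta$ as in (F3) with $F=Z'$. Then $\mu_k(\supp\zeta)\to0$. On $\si$ we have $1-\zeta=\sum_j\eta_j$, where the $\eta_j$ are compactly supported in the distinct components $\Omega_j$ of $\si\setminus K$.

If $Q_1^k(\eta_j)\geq0$, then $\int\eta_j^2V_k\leq\int|\nabla\eta_j|^2$. By (F1) and (F2), at most one $j$ has $Q_1^k(\eta_j)<0$, and for this $j$ the set $\Omega_j$ meets $\pa\si$. By (b) and the uniformization of disks and annuli, Lemma \ref{lem:hersch} applies to it. Adding these estimates, we get
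$$\int_\si V_k\leq\mu_k(\supp\zeta)+4\pi(1-\cos r)+\int_\si|\nabla\zeta|^2.$$
Letting $k\to\infty$ and then using (F3), we obtain $\Lambda(\si)\leq4\pi(1-\cos r)$, a contradiction.

\medskip\noindent
{\bf Claim 2}: We have $\pa S\neq\emptyset$ and $\widehat V(S\setminus Z)=\Lambda(\si)$. Each $x\in S$ has a neighborhood $U$ such that, for large $k$, $Q_1^k\geq0$ on functions compactly supported in $U\cap X_k$.
\medskip

By Claim 1, $\widehat\mu(S\setminus(Z\cup\{x\}))>0$. So (F3) gives $\psi\in C_c^\infty(S\setminus(Z\cup\{x\}))$ with $\int|\nabla\psi|^2<\int\psi^2d\widehat\mu$. Then $Q_1^k(\psi)<0$ for large $k$. By (F2), $\pa S\neq\emptyset$, and by (F1) we can take $U=S\setminus\supp\psi$.

If $\zeta\in C_c^\infty(S\setminus Z)$ equals $1$ near $\supp\psi$, then (F1) also gives $Q_1^k(1-\zeta)\geq0$. Hence $\mu_k(\si\setminus\supp\zeta)\leq\int_\si|\nabla\zeta|^2$, and in the limit
$$\Lambda(\si)\leq\widehat V(\supp\zeta)+\int_S|\nabla\zeta|^2.$$
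By (F3), $\widehat V(S\setminus Z)\geq\Lambda(\si)$. The reverse inequality follows from weak convergence.

\medskip\noindent
{\bf Claim 3}: A subsequence of $u^k$ converges strongly in $H^1_{\rm loc}(S\setminus Z)$ to a smooth free boundary harmonic map $u:S\to\ba$, and $\widehat V=|\nabla u|^2dA$.
\medskip

For smooth $\eta$ we have $\bQ^k(u^k,\eta^2u^k)=0$. By \eqref{eq:EL}, the boundary term in this identity is $\varepsilon_k\int_{\pa\si}\eta^2\rho_k^2\geq0$. Since $|u^k|\leq1$, we obtain
\begin{equation}\label{eq:energy}
\int_\si\Big(\eta^2|\nabla u^k|^2+2\eta\langle\nabla\eta,u^k\cdot\nabla u^k\rangle\Big)\leq\int_\si\eta^2V_k.
\end{equation}
Taking $\eta=1$ bounds the energies. So a subsequence converges weakly in $H^1_{\rm loc}(S\setminus Z)$ to a bounded map $u$ of finite energy, and $u\in H^1(S)$ by (F3). The maps and their traces converge strongly in $L^2_{\rm loc}$. Since $\varepsilon_kV_k$ and $\varepsilon_k\rho_k$ tend to zero in $L^1$, Proposition \ref{prop:penal} gives $|u|=1$ and $|u'|\leq u_0\tan r$, with equality on $\pa S$. Thus $u\in\mathcal H(S)$, and $u$ takes values in $\ba$.

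Let $U$ be as in Claim 2, and let $\eta\in C_c^\infty(U\setminus Z)$. As $u\cdot\nabla u=0$, \eqref{eq:energy} yields
\begin{equation}\label{eq:lsc}
\int\eta^2|\nabla u|^2\leq\liminf_k\int\eta^2|\nabla u^k|^2\leq\limsup_k\int\eta^2|\nabla u^k|^2\leq\int\eta^2d\widehat V.
\end{equation}
For any $H^1$ map $w$, subtracting $\bQ^k(u^k,\eta^2w)=0$ gives
$$\bQ^k(\eta u^k,\eta w)=\int\Big(|\nabla\eta|^2\,u^k\cdot w+\eta\langle\nabla\eta,u^k\cdot\nabla w-w\cdot\nabla u^k\rangle\Big).$$
Let $v\in\mathcal H(S)$. We use this formula with $w=u^k$ and $w=v$, together with \eqref{eq:basic} and Claim 2, to get
\begin{align*}
0\leq\bQ^k\big(\eta(v-u^k)\big)&=\int\eta^2\big(|\nabla v|^2-V_k\big)+\int|\nabla\eta|^2|v-u^k|^2\\
&\quad+2\int\eta\langle\nabla\eta,v\cdot\nabla u^k-u^k\cdot\nabla v\rangle.
\end{align*}
In the limit,
\begin{equation}\label{eq:min}
\int\eta^2d\widehat V\leq\int\Big(\eta^2|\nabla v|^2+|\nabla\eta|^2|v-u|^2+2\eta\langle\nabla\eta,v\cdot\nabla u-u\cdot\nabla v\rangle\Big).
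\end{equation}
The choice $v=u$ shows that equality holds throughout \eqref{eq:lsc}. This proves the strong convergence and the identity $\widehat V=|\nabla u|^2dA$.

Now suppose that $v=u$ outside a compact subset of $U$. Take $\eta=\eta_0\zeta_j$ in \eqref{eq:min}, where $\eta_0\in C_c^\infty(U)$ equals $1$ near that compact set, and the $\zeta_j$ are cutoffs vanishing near $Z$, with $\zeta_j\to1$ and $\int|\nabla\zeta_j|^2\to0$. The terms containing $\nabla\eta_0$ vanish, and those containing $\nabla\zeta_j$ tend to zero. Hence $\int\eta_0^2|\nabla u|^2\leq\int\eta_0^2|\nabla v|^2$. So $u$ minimizes energy near every point of $S$, including the points of $Z$, and Theorem \ref{thm:reg} completes the proof of the claim.

\medskip\noindent
{\bf Claim 4}: Put $V=|\nabla u|^2$ and define $\rho$ by $\pa_\nu u=\rho N$. Then $(h,V,\rho)$ is a harmonic triple on $S$ of mass $\Lambda(\si)$.
\medskip

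The mass is $\Lambda(\si)$ by Claims 2 and 3, so $u$ is nonconstant. The equations of $u$ say that $u_0\in\ker Q_0$ and $u_j\in\ker Q_1$ for $j\geq1$. It remains to prove admissibility.

Let $\eta\in C_c^\infty(U\setminus Z)$. Applying Claim 2 to $\eta(u_0^k-u_0)$, we get
$$\int\eta^2(u_0^k-u_0)^2d\mu_k\leq\int\big|\nabla\big(\eta(u_0^k-u_0)\big)\big|^2\longrightarrow0.$$
Since $u_0$ is continuous, we can therefore pass to the limit in $Q_0^k(u_0^k,\eta^2)=0$ and obtain
$$\int_S\big(\langle\nabla u_0,\nabla\eta^2\rangle-Vu_0\eta^2\big)+\sin r\int\eta^2d\widehat\rho=0.$$
The same identity holds with $\rho\,dL$ in place of $\widehat\rho$, because $u_0\in\ker Q_0$. So $\widehat\rho=\rho\,dL$. It follows that $Q_i^k(f)\to Q_i(f)$ for all $f\in C_c^\infty(S\setminus Z)$, and hence $Q_i$ has index at most $i$ on this space. By (F3) this space is dense in $H^1(S)$, so the triple is admissible.
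\end{proof}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem A]
We first show that $\si$ carries a harmonic triple of mass $\Lambda(\si)$. By (LM1), the round metric of $\mathbb B^2(r)$ gives a harmonic triple of mass $4\pi(1-\cos r)$ on the disk, with a conformal map. By Lemma \ref{lem:hersch}, this settles the case of the disk.

Any other $\si$ is a disk with at least one strip attached, so $\Lambda(\si)>4\pi(1-\cos r)$ by Proposition \ref{prop:strip}. Take the surface $S$ and the harmonic triple given by Proposition \ref{prop:compact}. Its mass is $\Lambda(\si)$, and $\Lambda(\si)\geq\Lambda(S)$ by Proposition \ref{prop:strip}. So its mass equals $\Lambda(S)$, and its map $u$ is weakly conformal by Proposition \ref{prop:conformal}. If at least one strip were attached in passing from $S$ to $\si$, Proposition \ref{prop:strip} would give $\Lambda(\si)>\Lambda(\si)$. Hence $S$ is diffeomorphic to $\si$.

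A nonconstant weakly conformal harmonic map is a branched minimal immersion, with isolated branch points \cite{GOR}. By \eqref{eq:hopf}, $u$ has no branch points on $\pa\si$, and it meets $\pa\ba$ orthogonally. The induced metric $g=\frac12Vh$ satisfies $2\,dA_g=V\,dA_h$ and $dL_g=\rho\,dL_h$. Thus
$$Q_i(f)=\int_\si\big(|\nabla^gf|_g^2-2f^2\big)dA_g-\kappa_i\int_{\pa\si}f^2dL_g.$$
The form $Q_0$ is nonnegative, and its kernel is spanned by $u_0$, which does not vanish on $\pa\si$. So $\lambda_0^D(g)>2$ and $\sigma_0(g,2)=-\tan r$. Since $\cot r$ is an eigenvalue and $\ind Q_1\leq1$, we have $\sigma_1(g,2)=\cot r$. Therefore
$$\Theta_r(\si,g)=2|\si|_g=\Lambda(\si).$$

Finally, consider the smooth metrics $g_j=g+h/j$. The form $Q_0(f)+\int_{\pa\si}f^2dL_g$ is coercive on $H^1(\si)$, and the corresponding forms of $g_j$ converge to it in norm. So $g_j\in\mathcal M(\si)$ for large $j$, and $\sigma_i(g_j,2)\to\sigma_i(g,2)$ by the min-max principle. Hence $\Theta_r^*(\si)\geq\Lambda(\si)$, and Proposition \ref{prop:relax} gives
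\begin{equation}\label{eq:equal}
\Theta_r^*(\si)=\Lambda(\si).
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (i) follows from \eqref{eq:equal} and Proposition \ref{prop:strip}, applied to the triple found above. Since $M_{\ell+1}$ is $M_\ell$ with a strip attached, Propositions \ref{prop:relax} and \ref{prop:upper} give
$$\sigma_1^*(M_\ell)\sin^2r\leq\Theta_r^*(M_\ell)<\Theta_r^*(M_{\ell+1})\leq\lambda_1^*(M)\sin^2r.$$
Girouard-Lagac\'e \cite{GL} proved that, for every metric $g$ on $M$, there are domains $\Omega_j\subset M$, each the complement of finitely many disjoint disks, whose first positive Steklov eigenvalues satisfy $\sigma_1(\Omega_j)|\pa\Omega_j|_g\to\lambda_1(g)|M|_g$. Thus $\sup_\ell\sigma_1^*(M_\ell)\geq\lambda_1^*(M)$, which identifies the limit of the increasing sequence $\Theta_r^*(M_\ell)$.
\end{proof}

\section{Embedded surfaces of genus zero}\label{sec:zero}

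The next result is the analogue for caps of a theorem of Fraser-Schoen \cite[Proposition 8.1]{FS}. Like theirs, its proof uses the radial projection.

\begin{proposition}\label{prop:embed}
Let $\si$ be orientable of genus zero, with boundary circles $\Gamma_1,\dots,\Gamma_\ell$, $\ell\geq2$. If the map $u$ of a harmonic triple on $\si$ is weakly conformal, then up to an orthogonal transformation it is an embedding into $\mathbb B^3(r)$.
\end{proposition}

\begin{proof}
We may assume that $u_1,\dots,u_n$ are linearly independent. Then $n\geq2$ by conformality, and $n\leq3$ by Lemma \ref{lem:nodal}. By the same lemma, no nonzero linear combination of $u_1,\dots,u_n$ vanishes together with its gradient at an interior point. In other words, in local coordinates,
\begin{equation}\label{eq:span}
u',\ \pa_xu',\ \pa_yu'\quad\text{span }\R^n\text{ at every interior point}.
\end{equation}
In particular, $u$ has no branch points. If $n=2$, then by \eqref{eq:hopf} $u$ would be a covering of the disk $\mathbb B^2(r)$, which is impossible for $\ell\geq2$. So $n=3$. By \eqref{eq:span}, the map $G=u'/|u'|:\si\to\mathbb S^2$ is well defined, and it is a local diffeomorphism in the interior. On each $\Gamma_i$ it equals $u'/\sin r$, which is an immersion.

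We claim that $G$ is injective on each $\Gamma_i$. Suppose that $u'(p)=u'(q)$ for distinct $p,q\in\Gamma_i$. By Theorem \ref{thm:products}, the values of $u'$ on any boundary arc span $\R^3$. So there are points $a$ and $b$, one in each arc of $\Gamma_i\setminus\{p,q\}$, such that $u'(a)$, $u'(b)$ and $u'(p)$ are linearly independent. Then some $f\in\ker Q_1$ is positive at $a$ and $b$, and negative at $p$ and $q$. By Lemma \ref{lem:nodal}, there are disjoint paths joining $a$ to $b$ and $p$ to $q$. This is impossible, because $\si$ lies in a disk bounded by $\Gamma_i$. The claim is proved.

Let $\si_\delta$ be $\si$ with a collar of width $\delta$ removed. For small $\delta$, $G$ embeds each boundary circle of $\si_\delta$, and maps a neighborhood of that circle in $\si_\delta$ to one side of its image. Let $D_i\subset\mathbb S^2$ be the closed disk on the other side of the $i$-th image curve. Gluing the disks $D_i$ to $\si_\delta$ extends $G$ to a local homeomorphism from a closed connected surface to $\mathbb S^2$, which must be a homeomorphism. Hence $G$ is injective on $\si_\delta$, the $D_i$ are pairwise disjoint, and their interiors make up $\mathbb S^2\setminus G(\si_\delta)$.

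Since $\delta$ is arbitrary, $G$ is injective on the interior of $\si$. For fixed $\delta$, the image of the $i$-th open collar is then disjoint from $G(\si_\delta)$, and by connectedness it lies in $D_i$. So $G(\Gamma_i)\subset D_i$, and distinct boundary circles have disjoint images. Finally, $u$ separates interior points from boundary points by \eqref{eq:hopf}. Thus $u$ is an injective immersion of a compact surface.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{prop:embed}, the map of Theorem A is an embedding into $\mathbb B^3(r)$, so its induced metric is a maximizer in $\mathcal M(\si)$. By (LM2), any maximizer $g\in\mathcal M(\si)$ gives a harmonic triple $(g,2,1)$ whose map is an isometric immersion, and Proposition \ref{prop:embed} applies to it as well. The area of the surface is $\frac12\Theta_r^*(\si)$. By Theorem B, this increases strictly with $\ell$ and converges to $\frac12\lambda_1^*(\mathbb S^2)\sin^2r=4\pi\sin^2r$. When $\ell=2$, the surface is rotational by (LM3).
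\end{proof}

\end{document}
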